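# A K-theoretic realization of affine Schur algebras for all parahoric subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Xu and Yang realized affine $q$-Schur algebras as equivariant K-groups of partial Steinberg varieties. Their theorem and its later extensions cover only parahoric subgroups contained in a fixed hyperspecial one. We remove this restriction. To every standard parahoric we attach a noncommutative analogue of a partial Grothendieck–Springer resolution. We prove that the K-groups of equivariant bimodules over these algebras form the full affine Schur algebra, over $\mathbb Z[v^{\pm1}]$ and for every connected reductive group. The isomorphism is restriction of scalars, and it realizes the canonical basis by indecomposable bimodules.

## 1. Introduction

### 1.1. Affine Schur algebras

Let $G$ be a connected complex reductive group of rank $r$. Fix a maximal torus and a Borel subgroup $T\subset B$, with character lattice $X$ and Weyl group $(W,S)$. The positive roots are the weights of $\mathfrak g/\mathfrak b$. The group $\widetilde W=W\ltimes X$ has the length function

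$$\ell(wt_\lambda)=\sum_{\alpha>0}\bigl|\langle\lambda,\alpha^\vee\rangle+\epsilon(w\alpha)\bigr|,\tag{1.1}$$

where $\epsilon$ is $0$ on positive roots and $1$ on negative roots. We have $\widetilde W=\Omega\ltimes W_a$, where $\Omega$ consists of the elements of length zero and $(W_a,S_a)$ is the affine Coxeter system.

A subset $J\subset S_a$ is *finitary* if it generates a finite group $W_J$. Finitary subsets index the standard parahoric subgroups of the split dual group over a local field. The letters $I,J,K$ always denote finitary subsets. Let $w_J$ be the longest element of $W_J$, and put $\ell_J=\ell(w_J)$.

Let $\mathcal H$ be the Hecke algebra of $\widetilde W$ over $\mathbb Z[v^{\pm1}]$. It has the standard basis $H_x$, with $(H_s+v)(H_s-v^{-1})=0$, and the Kazhdan–Lusztig basis $b_x\in H_x+\sum_y v\mathbb Z[v]H_y$. Put

$$b_J=\sum_{w\in W_J}v^{\ell_J-\ell(w)}H_w,\qquad \pi_J=\sum_{w\in W_J}v^{\ell_J-2\ell(w)},\qquad \mathcal H_{IJ}=b_I\mathcal H\cap\mathcal Hb_J .$$

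Recall that $b_I\mathcal H=\{h: H_sh=v^{-1}h\text{ for all }s\in I\}$, and similarly on the right. The $b_x$ with $x$ longest in $W_IxW_J$ form the *canonical basis* of $\mathcal H_{IJ}$. Evaluation at $b_J$ identifies $\operatorname{Hom}_{\mathcal H}(b_J\mathcal H,b_I\mathcal H)$ with $\mathcal H_{IJ}$, and composition becomes

$$\mathcal H_{IJ}\times\mathcal H_{JK}\to\mathcal H_{IK},\qquad f*g=fg/\pi_J .$$

The *affine Schur algebra* of a finite family $\mathbf f=(J_\gamma)$ of finitary subsets is

$$\mathbf S_{\mathbf f}=\operatorname{End}_{\mathcal H}\Bigl(\bigoplus_\gamma b_{J_\gamma}\mathcal H\Bigr)=\bigoplus_{\gamma,\nu}\mathcal H_{J_\gamma J_\nu}.$$

Put $\breve G=G\times\mathbb G_m$, where $\mathbb G_m$ dilates $\mathfrak g$ so that linear functions have degree $2$. For a graded object $M$, let $vM$ be $M$ with all degrees raised by one. For $p\in\mathbb N[v^{\pm1}]$, let $p\cdot M$ be the corresponding direct sum of shifts.

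### 1.2. Previous results

Kazhdan–Lusztig and Ginzburg [KL, CG] identified $\mathcal H$ with the equivariant K-group of the Steinberg variety. Ginzburg–Vasserot [GV] treated Schur algebras of type A. Luo–Xu–Yang [LXY1, §5] proved

$$\mathbf S_{\mathbf f}\cong\bigoplus_{\gamma,\nu}K^{\breve G}\bigl(T^*(G/P_{J_\gamma})\times_{\mathfrak g}T^*(G/P_{J_\nu})\bigr)\qquad\text{if all }J_\gamma\subset S.\tag{1.2}$$

Their parameter is $q=-v^{-1}$, and they assume that each simple factor of the derived group is simply connected or $SO_{2d+1}$. In [LXY2] they extended (1.2) to unequal parameters.

On the categorical side, Bezrukavnikov's equivalence [Be] has parabolic versions due to Bezrukavnikov–Losev [BL] and Chen–Dhillon [CD]. Dumanski–Krylov [DK] use these to describe canonical bases.

All these results concern $J\subset S$; the affine reflection is explicitly excluded in [LXY1, Remark 2.4]. In type A, a diagram automorphism moves every finitary subset into $S$. In every other simple type there are non-special maximal parahorics. For these, the image of $W_J$ in $W$ is not a parabolic subgroup, so there is no flag variety $G/P_J$.

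### 1.3. The new result

**Theorem 1.** *Let $G$ be any connected complex reductive group. For all finitary $J\subset S_a$ there are $\breve G$-equivariant $\mathcal O(\mathfrak g)$-algebras $A_J$, defined in (4.2), with $A_I\subset A_J$ for $I\subset J$, and with the following properties. Let $\mathcal D_{IJ}$ be the bounded derived category of finitely generated $\breve G$-equivariant $A_I\otimes_{\mathcal O(\mathfrak g)}A_J^{\rm op}$-modules.*

**(a)** *The algebra $A_J$ is finitely generated and projective as an $\mathcal O(\mathfrak g)$-module, and has finite global dimension.*

**(b)** *We have $K_0(\mathcal D_{\emptyset\emptyset})=\mathcal H$. Restriction of scalars $\operatorname{Res}:\mathcal D_{IJ}\to\mathcal D_{\emptyset\emptyset}$ gives isomorphisms*

$$\operatorname{ch}:K_0(\mathcal D_{IJ})\xrightarrow{\ \sim\ }\mathcal H_{IJ},\qquad \operatorname{ch}M=v^{\ell_J}[\operatorname{Res}M],$$

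*which take $\otimes^L_{A_J}$ to $*$. Hence, for every family $\mathbf f$, there is an isomorphism of $\mathbb Z[v^{\pm1}]$-algebras*

$$\mathbf S_{\mathbf f}\cong\bigoplus_{\gamma,\nu}K_0(\mathcal D_{J_\gamma J_\nu}).$$

**(c)** *The category $\mathcal D_{IJ}$ is the bounded homotopy category of a Krull–Schmidt category $\mathcal C_{IJ}$ of bimodules. Up to grading shift, $\operatorname{ch}$ maps the indecomposable objects of $\mathcal C_{IJ}$ bijectively to the canonical basis of $\mathcal H_{IJ}$.*

**(d)** *For $J\subset S$, the algebra $A_J^{\rm op}$ is the endomorphism algebra of a tilting generator on $\tilde{\mathfrak g}_J=G\times^{P_J}\mathfrak p_J$. For $I,J\subset S$ there are equivalences*

$$\mathcal D_{IJ}\simeq D^b\operatorname{Coh}^{\breve G}(\tilde{\mathfrak g}_I\times_{\mathfrak g}\tilde{\mathfrak g}_J)$$

*taking tensor product to convolution.*

The bundles $\tilde{\mathfrak g}_J$ and $T^*(G/P_J)$ are mutually orthogonal in $\mathfrak g\times G/P_J$. So for $J_\gamma\subset S$, parts (b) and (d) give the form of (1.2) that corresponds to it under linear Koszul duality [MiR].

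The new content is the case of arbitrary finitary subsets, for which I know of no earlier K-theoretic realization. Proposition 6.1 explains why noncommutative algebras appear. We treat equal parameters only, so Theorem 1 and [LXY2] extend (1.2) in different directions.

**Corollary 2.** *Let $G^\vee$ be the split group dual to $G$ over a local field $F$ with residue field $\mathbb F_q$. For arbitrary standard parahoric subgroups $\mathcal P_\gamma$, of types $J_\gamma$, there is an algebra isomorphism*

$$\bigoplus_{\gamma,\nu}C_c(\mathcal P_\gamma\backslash G^\vee(F)/\mathcal P_\nu)\cong\bigoplus_{\gamma,\nu}K_0(\mathcal D_{J_\gamma J_\nu})\otimes_{v=q^{-1/2}}\mathbb C .$$

Indeed, $\mathcal H$ specializes to the Iwahori–Hecke algebra, and $b_J/\pi_J$ specializes to the idempotent of the parahoric of type $J$.

For $G=SO_{2d+1}$, the group $\widetilde W$ has type $\widetilde C_d$. Theorem 1 then realizes all four equal-parameter Schur algebras $\mathbf S^{\jmath\jmath},\mathbf S^{\jmath\imath},\mathbf S^{\imath\jmath},\mathbf S^{\imath\imath}$ of [F+]. The first involves both end nodes of the affine diagram at once and is not covered by [LXY1, LXY2].

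**Method.** The group $\widetilde W$ acts by automorphisms on a ring $\mathbb D$ of differential operators along regular centralizers. The tilting bundle of Bezrukavnikov–Mirković gives a $\mathbb D$-module $\mathbb E$, and we put $A_J=\operatorname{End}_{\mathbb D^{W_J}}(\mathbb E)^{\rm op}$.

The idea of using the Kostant slice to relate coherent sheaves to affine Soergel bimodules is taken from [Do, MaR]; see also [Lo, Vu]. The Ext-vanishing in §3 is essentially known from [Be]. We give a direct proof, using weights of local cohomology in the spirit of [Te].

## 2. Results that we use

Until §7, $G$ is the product of a simply connected semisimple group and a torus. Functors between derived categories are derived. Put $\mathcal B=G/B$, $\tilde{\mathfrak g}=\tilde{\mathfrak g}_\emptyset$ and $R=\mathcal O(\mathfrak t)$. Each $W_J$ acts faithfully on $\mathfrak t$ through $\widetilde W\to W$, as a reflection group. Put $R^J=R^{W_J}$.

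### 2.1. The braid group action

For $J\subset S$, let $p_J:\tilde{\mathfrak g}\to\tilde{\mathfrak g}_J$ be the projection. The variety $\tilde{\mathfrak g}_J$ has dimension $\dim\mathfrak g$ and canonical bundle $v^{2\dim\mathfrak p_J}\mathcal O$. The fibre products $\tilde{\mathfrak g}_I\times_{\mathfrak g}\tilde{\mathfrak g}_J$ and $\tilde{\mathfrak g}\times_{\tilde{\mathfrak g}_J}\tilde{\mathfrak g}$ also have dimension $\dim\mathfrak g$. They are therefore Tor-independent and are local complete intersections.

Let $Z=\tilde{\mathfrak g}\times_{\mathfrak g}\tilde{\mathfrak g}$ and $\mathcal D=D^b\operatorname{Coh}^{\breve G}(Z)$. This category is monoidal under convolution $\star$, with unit $\mathbf 1=\mathcal O_\Delta$, and it acts on $D^b\operatorname{Coh}(\tilde{\mathfrak g})$. Put $\Theta_\lambda=\mathcal O_\Delta(\lambda)$, where $\mathcal O(\lambda)$ has fibre of weight $\lambda$ over $B$.

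For $w\in W$, let $O_w\subset\mathcal B\times\mathcal B$ be the corresponding $G$-orbit. Its reduced preimage $Z_w^\circ\subset Z$ is a vector bundle over $O_w$. Let $Z_w$ be the closure of $Z_w^\circ$.

**Theorem A** ([Ri], [BR]; see also [BM, Theorem 1.3.2 and §2.3]). *There are invertible objects $\mathcal T_x\in\mathcal D$, for $x\in\widetilde W$, with $\mathcal T_x\star\mathcal T_y\cong\mathcal T_{xy}$ whenever lengths add. They satisfy $\mathcal T_w=v^{-\ell(w)}\mathcal O_{Z_w}$ for $w\in W$, and $\mathcal T_{t_\lambda}=\Theta_\lambda$ for dominant $\lambda$. For $s\in S$, the object $\mathcal R_s=v^{-1}\mathcal O_{\tilde{\mathfrak g}\times_{\tilde{\mathfrak g}_s}\tilde{\mathfrak g}}$ fits into distinguished triangles*

$$v\mathbf 1\to\mathcal R_s\to\mathcal T_s,\qquad \mathcal T_s^{-1}\to\mathcal R_s\to v^{-1}\mathbf 1.\tag{2.1}$$

A *braid* is a convolution product of objects $\Theta_\lambda$ and $\mathcal T_s^{\pm1}$ with $s\in S$. Such a product has an evident image in $\widetilde W$. By the Bernstein presentation, $\mathcal T_x$ is isomorphic to a braid with image $x$.

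For $s\in S$, convolution with $\mathcal R_s$ is $v^{-1}p_s^*p_{s*}$ on sheaves, and is the base change of this functor on $\mathcal D$. Since $p_s^!=v^{-2}p_s^*$, it is self-adjoint.

Let $s\in S_a\setminus S$. Then $\mathcal T_s\cong\beta\star\mathcal T_{s'}\star\beta^{-1}$ for some braid $\beta$ and some $s'\in S$. Indeed, an affine node is either joined to a finite node by a simple edge or conjugate to one under $\Omega$. Fix such a choice and put $\mathcal R_s=\beta\star\mathcal R_{s'}\star\beta^{-1}$. Then (2.1) and self-adjointness hold for all $s\in S_a$. Using the first triangle if $xs>x$ and the second if $xs<x$, we obtain:

$$\mathcal T_x\star\mathcal R_s\ \text{ is an extension, in some order, of }\ \mathcal T_{xs}\ \text{ and }\ v^{\pm1}\mathcal T_x .\tag{2.2}$$

A *Bott–Samelson object* is a grading shift of a product of objects $\mathcal R_s$ with $s\in S_a$ and $\mathcal T_\omega$ with $\omega\in\Omega$. Let $\mathcal C\subset\mathcal D$ consist of the summands of finite sums of such objects.

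### 2.2. The tilting bundle

A *tilting generator* is a vector bundle that has no higher self-extensions and generates the derived category.

**Theorem B** ([BM, Theorem 1.5.1 and Remark 1.5.2]). *There is a $\breve G$-equivariant tilting generator $\mathcal E$ on $\tilde{\mathfrak g}$ with the following property. Put $A=\operatorname{End}(\mathcal E)^{\rm op}$. Under the equivalence $R\operatorname{Hom}(\mathcal E,-):D^b\operatorname{Coh}(\tilde{\mathfrak g})\simeq D^b(A\text{-mod})$, every $\mathcal T_x$ acts by a right t-exact functor.*

The algebra $A$ has finite global dimension because $\tilde{\mathfrak g}$ is smooth. It is finite over $\mathcal O(\mathfrak g)$. Grothendieck duality shows that $R\operatorname{Hom}_{\mathcal O(\mathfrak g)}(A,\mathcal O(\mathfrak g))$ lies in degree zero, so $A$ is projective over $\mathcal O(\mathfrak g)$.

By the Künneth formula, $\mathcal E\boxtimes\mathcal E^\vee$ is then a tilting generator on $Z$. This gives the standard monoidal equivalence

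$$\mathcal D\simeq D^b\bigl(A\otimes_{\mathcal O(\mathfrak g)}A^{\rm op}\text{-mod}^{\breve G}\bigr),\qquad\mathcal K\mapsto R\operatorname{Hom}(\mathcal E,\mathcal K\star\mathcal E),\tag{2.3}$$

by which we identify the two sides.

Write $\operatorname{add}M$ for the summands of finite sums of copies of $M$, ignoring equivariance. The functors $\mathcal T_\omega$ are t-exact equivalences. Since $\mathcal T_s$ is right t-exact and $\mathcal T_s^{-1}$ is left t-exact, (2.1) shows that $\mathcal R_s$ is t-exact. Being self-adjoint, it preserves projectives. Thus

$$\mathcal R_s\star\mathcal E,\ \ \mathcal T_\omega\star\mathcal E\ \in\operatorname{add}\mathcal E\qquad(s\in S_a,\ \omega\in\Omega).\tag{2.4}$$

### 2.3. Soergel bimodules

By classical invariant theory, $R\cong v^{\ell_J}\pi_J\cdot R^J$ as a graded $R^J$-module, and $\operatorname{Hom}_{R^J}(R,R^J)\cong v^{-2\ell_J}R$ as a graded $R$-module.

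Let $\mathrm{SBim}_J$ be the category of graded $R$-bimodules generated by the $v^{-1}R\otimes_{R^s}R$, for $s\in J$, under tensor products, shifts, sums and summands.

**Theorem C.**

1. ([So], [Wi]) *The split Grothendieck ring of $\mathrm{SBim}_J$ is the Hecke algebra of $W_J$, the generators having classes $b_s$. The bimodule $v^{-\ell_J}R\otimes_{R^J}R$ lies in $\mathrm{SBim}_J$ and has class $b_J$.*
2. ([EW], [RW, Part III]) *The diagrammatic Hecke category of $(W_a,\mathfrak t)$ is presented by generators and relations, each involving only the colours of one finitary subset. Its $J$-coloured part maps to $\mathrm{SBim}_J$, compatibly with inclusions of finitary subsets. Over $\mathbb C$, its Karoubi envelope categorifies the Hecke algebra of $W_a$ and contains an object of class $b_x$ for each $x\in W_a$.*

Part 2 is used only for the statement about canonical bases.

## 3. Generation and Ext-vanishing on $Z$

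**Lemma 3.1.** *As a triangulated category, $\mathcal D$ is generated by the $v^n\mathcal T_x$. It is also generated by the Bott–Samelson objects.*

*Proof.* Filter $Z$ by closed unions of the strata $Z_w^\circ$. Each $Z_w^\circ$ is a vector bundle over $G/(B\cap wBw^{-1})$, with $\mathbb G_m$ contracting the fibres. So its equivariant derived category is generated by the line bundles attached to characters of $T\times\mathbb G_m$. These are the restrictions of the objects $v^n\mathcal T_w\star\Theta_\lambda$, which are supported on $Z_w$. By dévissage, shifts of braids generate $\mathcal D$.

Each of the two subcategories in the statement contains $\mathbf 1$. By (2.1) and (2.2), each is stable under right convolution with all $\mathcal T_s^{\pm1}$ and $\mathcal T_\omega$. Hence each contains all braids. ∎

Fix the first Borel subgroup to be $B$. Then equivariant sheaves on $Z$ become $B\times\mathbb G_m$-equivariant sheaves on

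$$Y=\{(x,\mathfrak b')\in\mathfrak b\times\mathcal B: x\in\mathfrak b'\},$$

and $\mathbf 1$ becomes $\mathcal O_{\mathfrak b\times\{B\}}$. For $\mathcal F\in\mathcal D$, let $\overline{\mathcal F}$ be its direct image under $Y\to\mathcal B$. For $u\in W$, put $C_u=BuB/B$ and

$$L_u(\mathcal F)=H^\bullet_{C_u}(\mathcal B,\overline{\mathcal F}).$$

This local cohomology is a rational $T$-module. Let $Q^+$ be the monoid generated by the positive roots.

**Lemma 3.2.** *For $u,y\in W$, the weights of $L_u(\mathcal T_y)$ lie in $Q^+$, and the weight $0$ can occur only if $u=y$.*

*Proof.* The sheaf $\overline{\mathbf 1}$ is a skyscraper at $B$ with stalk $\mathcal O(\mathfrak b)$. This settles $y=e$.

We now describe the effect of convolution with $\mathcal T_s$, for $s\in S$ with simple root $\alpha$. Let $\Pi=\mathcal B\times_{G/P_s}\mathcal B$, with projections $q_1,q_2$. Let $\mathcal L=\Omega^1_{q_1}(\Delta_{\mathcal B})$, where $\Delta_{\mathcal B}\subset\Pi$ is the diagonal.

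An element $x\in\mathfrak b'$ defines a vector field on the line $q_1^{-1}(\mathfrak b')$ that vanishes at $\mathfrak b'$. This gives a section of $\mathcal L^{-1}$ on $\tilde{\mathfrak g}\times_{\mathcal B}\Pi$ whose zero divisor is $Z_s$. Ignoring the grading, $\overline{\mathcal F\star\mathcal T_s}$ is therefore the cone of a morphism

$$q_{2*}(q_1^*\overline{\mathcal F}\otimes\mathcal L)\to q_{2*}q_1^*\overline{\mathcal F}.$$

By the long exact sequences of local cohomology, every weight of $L_{u'}(\mathcal F\star\mathcal T_s)$ occurs in one of the groups

$$H^\bullet_{C_u\times_{G/P_s}C_{u'}}(\Pi,\ q_1^*\overline{\mathcal F}\otimes\mathcal M),\qquad u\in\{u',u's\},\quad\mathcal M\in\{\mathcal O,\mathcal L\}.\tag{3.1}$$

Write $\{u',u's\}=\{w,ws\}$ with $\delta=w\alpha>0$. Let $V$ be the $w$-conjugate of the unipotent radical opposite to $P_s$, and let $\mathbb P^1=wP_s/B$. The action map $V\times\mathbb P^1\to\mathcal B$ is a $T$-equivariant open embedding, under which

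$$C_w=(V\cap B)\times\{wB\},\qquad C_{ws}=(V\cap B)\times(\mathbb P^1\setminus\{wB\}).$$

Over this open set, $\Pi=V\times\mathbb P^1\times\mathbb P^1$. Trivialize $\mathcal M$ on the $T$-stable affine chart centred at $(uB,u'B)$. The Künneth formula then identifies (3.1) with

$$L_u(\mathcal F)\otimes\mathcal M|_{(uB,u'B)}\otimes N_{u'}.$$

Here $N_{ws}=H^0(\mathbb A^1,\mathcal O)$ has weights $n\delta$ with $n\ge0$, and $N_w=H^1_{\{0\}}(\mathbb A^1,\mathcal O)$ has weights $n\delta$ with $n\ge1$. The fibre of $\mathcal L$ has weight $0$ if $u=u'$, and weight $-u'\alpha$ otherwise.

So every weight of (3.1) is a weight of $L_u(\mathcal F)$ plus $n\delta$, where $n\ge0$ always, and $n\ge1$ if $u=u'=w$.

Apply this to $\mathcal F=\mathcal T_y$ with $ys>y$, and argue by induction. The weights of $L_{u'}(\mathcal T_{ys})$ lie in $Q^+$. The weight $0$ forces $u=y=w$, and then $u'=ys$. ∎

Write $\operatorname{Hom}^\bullet(\mathcal F,\mathcal G)=\bigoplus_{n,i}\operatorname{Hom}_{\mathcal D}(v^n\mathcal F,\mathcal G[i])$.

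**Proposition 3.3.** *We have $\operatorname{Hom}^\bullet(\mathbf 1,\mathbf 1)=R$, in cohomological degree $0$. For $e\ne x\in\widetilde W$, we have $\operatorname{Hom}^\bullet(\mathbf 1,\mathcal T_x)=0$.*

*Proof.* There is a spectral sequence

$$H^\bullet\bigl(B,\operatorname{Ext}^\bullet_Y(\mathbf 1,\mathcal F)\bigr)\Rightarrow\operatorname{Hom}^\bullet(\mathbf 1,\mathcal F).$$

For a rational $B$-module $N$, the cohomology $H^\bullet(B,N)$ is computed by $(\Lambda^\bullet\mathfrak n^*\otimes N)^T$, where $\mathfrak n=[\mathfrak b,\mathfrak b]$. The weights of $\mathfrak n^*$ are the positive roots.

The opposite big cell in $\mathcal B$ has coordinates $c_\alpha$ of weights $-\alpha$, for $\alpha>0$. Over it, $\mathfrak b\times\{B\}$ is cut out by the $c_\alpha$. The scheme $Y$ is cut out by the regular sequence formed by the derivatives $x\cdot c_\alpha$, which also have weights $-\alpha$.

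Tate's resolution [Ta, Theorem 4] is thus a $T$-equivariant free resolution of $\mathbf 1$ on this affine open subset of $Y$. It has one exterior and one divided-power generator of each weight $-\alpha$. Also, $\operatorname{Ext}_Y^\bullet(\mathbf 1,\mathcal F)$ is unchanged when $\mathcal F$ is replaced by its local cohomology complex along $\mathfrak b\times\{B\}$. Hence each weight of this Ext group is a weight of $L_e(\mathcal F)$ plus an element of $Q^+$. Consequently:

$$\text{if }L_e(\mathcal F)\text{ has no weight in }-Q^+,\text{ then }\operatorname{Hom}^\bullet(\mathbf 1,\mathcal F)=0.\tag{3.2}$$

For $\mathcal F=\mathbf 1$, the same resolution shows that $\operatorname{Ext}^0_Y=\mathcal O(\mathfrak b)$ and that $\operatorname{Ext}_Y^{>0}$ has weights in $Q^+\setminus\{0\}$. Only $\mathcal O(\mathfrak b)^T=R$ contributes, which proves the first claim. For $x\in W\setminus\{e\}$, apply (3.2) and Lemma 3.2.

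Now let $x\notin W$. Choose $w\in W$ such that $xw$ is longest in $xW$, and write $xw=w't_\nu$. Then $\ell(xw)=\ell(x)+\ell(w)$. Right multiplication by a simple reflection $s_\alpha\in S$ changes the sum (1.1) for $w't_\nu$ by $|m-1|-|m|$, where $m=\langle\nu,\alpha^\vee\rangle+\epsilon(w'\alpha)$. Maximality gives $m\ge1$, so $\nu$ is dominant. Also $\nu\ne0$, and therefore $\nu\notin-Q^+$.

We have $\mathcal T_x\star\mathcal T_w\cong\mathcal T_{w'}\star\Theta_\nu$. Conjugating by $\mathcal T_w$ gives

$$\operatorname{Hom}^\bullet(\mathbf 1,\mathcal T_x)\cong\operatorname{Hom}^\bullet(\mathbf 1,\mathcal T_w^{-1}\star\mathcal T_{w'}\star\Theta_\nu).$$

By (2.1) and (2.2), $\mathcal T_w^{-1}\star\mathcal T_{w'}$ lies in the triangulated subcategory generated by the $v^n\mathcal T_y$ with $y\in W$. By Lemma 3.2, the weights of $L_e(\mathcal T_y\star\Theta_\nu)$ lie in $\nu+Q^+$, which does not meet $-Q^+$. So (3.2) finishes the proof. ∎

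**Corollary 3.4.**

1. *The map $H_x\mapsto[\mathcal T_x]$ is an isomorphism $\mathcal H\cong K_0(\mathcal D)$, and $[\mathcal R_s]=b_s$.*
2. *For $\mathcal F,\mathcal G\in\mathcal C$ and $i\neq0$, we have $\operatorname{Hom}(\mathcal F,\mathcal G[i])=0$.*
3. *An object of $\mathcal C$ with class $b_x$ is indecomposable.*

*Proof.* Theorem A and (2.1) give a homomorphism $\mathcal H\to K_0(\mathcal D)$ sending $b_s$ to $[\mathcal R_s]$. It is surjective by Lemma 3.1.

For Bott–Samelson objects $\mathcal F,\mathcal G$, adjunction gives $\operatorname{Hom}^\bullet(\mathcal F,\mathcal G)=\operatorname{Hom}^\bullet(\mathbf 1,\mathcal F^\dagger\star\mathcal G)$. Here $\mathcal F^\dagger$ is obtained by reversing the factors and inverting the $\mathcal T_\omega$ and the shift. By (2.2), $\mathcal F^\dagger\star\mathcal G$ is an iterated extension of objects $v^n\mathcal T_x$, without cohomological shifts. Proposition 3.3 now gives (2).

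Define a linear form on $\mathcal H$ by $\tau(H_x)=\delta_{x,e}$, so that $\tau(H_xH_y)=\delta_{xy,e}$. Let $\dagger$ be the anti-involution with $v^\dagger=v^{-1}$ and $H_x^\dagger=H_x^{-1}$. If $f,g\in\mathcal H$ map to $[\mathcal F],[\mathcal G]$, then

$$\sum_{n,i}(-1)^i\dim\operatorname{Hom}(v^n\mathcal F,\mathcal G[i])\,v^n=\frac{\tau(f^\dagger g)}{(1-v^2)^r}.$$

For Bott–Samelson objects this follows from Proposition 3.3. It extends by additivity and Lemma 3.1. The form $\tau(f^\dagger g)$ is nondegenerate, which gives injectivity in (1).

Finally, $\tau(b_x^\dagger b_x)=\tau(b_{x^{-1}}b_x)\in1+v\mathbb Z[v]$. Together with (2), this shows that an object as in (3) has endomorphism ring $\mathbb C$. ∎

## 4. The algebras $A_J$

### 4.1. A ring with an action of $\widetilde W$

We use Kostant's standard results on regular elements. The regular locus of $\tilde{\mathfrak g}$ is $\tilde{\mathfrak g}_{\rm reg}=\mathfrak g_{\rm reg}\times_{\mathfrak t/W}\mathfrak t$, and its complement has codimension at least two.

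Let $\sigma:\mathfrak t\to\mathfrak t/W\to\mathfrak g_{\rm reg}$ be given by a Kostant section. Put $P=G\times\mathfrak t$ and

$$a:P\to\tilde{\mathfrak g}_{\rm reg},\qquad a(g,t)=(\operatorname{Ad}_g\sigma(t),\,t).$$

This map is smooth and surjective, and its fibres are cosets of centralizers. It is equivariant for $W$ acting on $\mathfrak t$. It is also $\breve G$-equivariant: $G$ acts by left translation, and dilation by $c^2$ lifts to $(g,t)\mapsto(g\gamma(c),c^2t)$, where $\gamma$ is the cocharacter of the principal $\mathfrak{sl}_2$-triple.

Let $z_1,\dots,z_r:\mathfrak g\to\mathfrak g$ be the gradients of homogeneous generators of $\mathcal O(\mathfrak g)^G$. For regular $x$, the $z_i(x)$ form a basis of the abelian Lie algebra $\mathfrak g^x$. The $z_i$ restrict to $W$-equivariant maps $\mathfrak t\to\mathfrak t$. Define vector fields on $P$ by

$$(\partial_i\varphi)(g,t)=\tfrac{d}{d\varepsilon}\Big|_{\varepsilon=0}\varphi\bigl(g\exp(\varepsilon z_i(\sigma(t))),\,t\bigr).$$

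They commute, are invariant under $G\times W$, and form a frame of the tangent bundle along the fibres of $a$.

The value of $\partial_i$ at $(g,t)$ is the infinitesimal left action of $z_i(\operatorname{Ad}_g\sigma(t))$. So $\partial_i$ is homogeneous of degree $2\deg z_i$. Let

$$\mathbb D=\mathcal O(P)[\partial_1,\dots,\partial_r]$$

be the ring of differential operators along the fibres of $a$. The subrings $R$ and $\mathcal O(\mathfrak g)$ are central in $\mathbb D$.

For $\xi\in\mathfrak t^*$, let $t_\xi$ be the automorphism of $\mathbb D$ that fixes $\mathcal O(P)$ and satisfies

$$t_\xi(\partial_i)=\partial_i-\xi\circ z_i|_{\mathfrak t}.$$

It is well defined because $\xi\circ z_i|_{\mathfrak t}\in R$ is central. It preserves degrees, and $wt_\xi w^{-1}=t_{w\xi}$ for $w\in W$. So $W\ltimes\mathfrak t^*$, and in particular $\widetilde W$, acts on $\mathbb D$. This action commutes with $\breve G$ and fixes $\mathcal O(\mathfrak g)$.

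Put $\mathbb D^J=\mathbb D^{W_J}$. We claim that

$$\mathbb D^I=R^I\otimes_{R^J}\mathbb D^J\qquad\text{for }I\subset J.\tag{4.1}$$

Indeed, the finite group $W_J$ fixes a point $\xi$ in its affine action on $\mathfrak t^*$, so $t_{-\xi}W_Jt_\xi\subset W$. Since $t_\xi$ fixes $R$, the claim reduces to the same statement for subgroups of $W$. That statement follows from $\mathbb D=R\otimes_{R^W}\mathbb D^W$.

### 4.2. Sheaves as $\mathbb D$-modules

For a coherent sheaf $\mathcal F$ on $\tilde{\mathfrak g}$, the space $\kappa(\mathcal F)=\Gamma(P,a^*\mathcal F)$ is naturally a $\mathbb D$-module. The functor $\kappa$ is exact. We apply it to complexes by applying it to their cohomology sheaves.

**Lemma 4.1.** *The functor $\kappa$ is fully faithful on vector bundles.*

*Proof.* A $\mathbb D$-linear map $\kappa(\mathcal F)\to\kappa(\mathcal G)$ is a section of $a^*\mathcal Hom(\mathcal F,\mathcal G)$ killed by all the $\partial_i$. Over the regular semisimple locus the fibres of $a$ are connected, so such a section is constant on them. Its two pullbacks to the smooth scheme $P\times_{\tilde{\mathfrak g}}P$ therefore agree on a dense open set, and hence everywhere. So the section descends to $\tilde{\mathfrak g}_{\rm reg}$. It then extends uniquely across codimension two. ∎

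**Definition.** Put $\mathbb E=\kappa(\mathcal E)$ and

$$A_J=\operatorname{End}_{\mathbb D^J}(\mathbb E)^{\rm op}.\tag{4.2}$$

This is a $\breve G$-equivariant algebra over $\mathcal O(\mathfrak g)\otimes_{R^W}R^J$. Clearly $A_I\subset A_J$ for $I\subset J$, and $A_\emptyset=A$ by Lemma 4.1. In particular $\mathcal D_{\emptyset\emptyset}=\mathcal D$.

For $x\in\widetilde W$ and a $\mathbb D$-module $N$, let ${}^xN$ be $N$ with $d\in\mathbb D$ acting as $x^{-1}(d)$.

**Lemma 4.2.** *There are isomorphisms, natural in $\mathcal F$ and compatible with equivariant structures, as follows.*

1. *$\kappa(\beta\star\mathcal F)\cong v^n\,{}^x\kappa(\mathcal F)$ for a braid $\beta$ with image $x$, where $n$ depends only on $\beta$.*
2. *$\kappa(\mathcal R_s\star\mathcal F)\cong v^{-1}\mathbb D\otimes_{\mathbb D^s}\kappa(\mathcal F)$ for every $s\in S_a$.*

*Proof.* (1) It suffices to treat $\mathcal T_s$ for $s\in S$, and $\Theta_\lambda$. Over $\mathfrak g_{\rm reg}$, the variety $Z_s$ is the graph of $s$. This settles $\mathcal T_s$.

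The line bundle $a^*\mathcal O(\lambda)$ on $G\times\mathfrak t$ has a homogeneous $G$-invariant trivializing section $e_\lambda$. For regular $t$, the element $z_i(\sigma(t))$ acts on the fibre of $\mathcal O(\lambda)$ at $a(1,t)$ by $\lambda(z_i(t))$. By density, $\partial_ie_\lambda=(\lambda\circ z_i)e_\lambda$. So multiplication by $e_\lambda$ identifies ${}^{t_\lambda}\kappa(\mathcal F)$ with $\kappa(\mathcal F\otimes\mathcal O(\lambda))$, up to a shift.

(2) Let $s\in S$. Over $\mathfrak g_{\rm reg}$, the map $p_s$ is a base change of $\mathfrak t\to\mathfrak t/s$. Hence

$$\kappa(p_s^*p_{s*}\mathcal F)=R\otimes_{R^s}\kappa(\mathcal F)=\mathbb D\otimes_{\mathbb D^s}\kappa(\mathcal F).$$

For $s\notin S$, we have $\mathcal R_s=\beta\star\mathcal R_{s'}\star\beta^{-1}$, and the image $x$ of $\beta$ satisfies $s=xs'x^{-1}$. The shifts contributed by $\beta$ and $\beta^{-1}$ cancel. Since $x(\mathbb D^{s'})=\mathbb D^s$, we have ${}^x(\mathbb D\otimes_{\mathbb D^{s'}}{}^{x^{-1}}N)\cong\mathbb D\otimes_{\mathbb D^s}N$, which proves (2). ∎

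Call a $\breve G$-equivariant, $\mathcal O(\mathfrak g)$-central $\mathbb D$-bimodule $\mathsf M$ *admissible* if $\mathsf M\otimes_{\mathbb D}\mathbb E\in\operatorname{add}\mathbb E$. Admissibility is preserved by tensor products, shifts, sums and summands. For admissible $\mathsf M$, the $A$-bimodule

$$\Psi(\mathsf M)=\operatorname{Hom}_{\mathbb D}(\mathbb E,\mathsf M\otimes_{\mathbb D}\mathbb E)$$

is finitely generated and projective as a left module.

For a $\mathbb D$-module $N\in\operatorname{add}\mathbb E$, composition gives natural isomorphisms

$$\Psi(\mathsf M)\otimes_A\operatorname{Hom}_{\mathbb D}(\mathbb E,N)\cong\operatorname{Hom}_{\mathbb D}(\mathbb E,\mathsf M\otimes_{\mathbb D}N),\tag{4.3}$$

$$A_J\otimes_A\operatorname{Hom}_{\mathbb D}(\mathbb E,N)\cong\operatorname{Hom}_{\mathbb D^J}(\mathbb E,N).\tag{4.4}$$

Indeed, both maps are additive in $N$ and are isomorphisms for $N=\mathbb E$. By (4.3), $\Psi$ is monoidal. By (2.4) and Lemmas 4.1 and 4.2, the bimodule $v^{-1}\mathbb D\otimes_{\mathbb D^s}\mathbb D$ is admissible, and $\Psi$ sends it to $\mathcal R_s$.

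### 4.3. Properties of $A_J$

**Proposition 4.3.**

1. *As an $A$-bimodule, $v^{\ell_J}A_J$ lies in $\mathcal C$ and has class $b_J$.*
2. *The algebra $A_J$ is finitely generated and projective as a left and as a right $A$-module.*
3. *As equivariant $A_J$-bimodules, $A_J\otimes_AA_J\cong v^{-\ell_J}\pi_J\cdot A_J$.*
4. *If $\omega\in\Omega$ and $I=\omega J\omega^{-1}$, there is $M\in\mathcal D_{IJ}$ with $\operatorname{Res}M\cong A_I\otimes_A\mathcal T_\omega$.*

*Proof.* By (4.1), $\Phi_J(M)=M\otimes_{R^J}\mathbb D^J$ defines a monoidal functor from $\mathrm{SBim}_J$ to $\mathbb D$-bimodules. These functors are compatible with inclusions $I\subset J$, and

$$\Phi_J(R\otimes_{R^I}R)=\mathbb D\otimes_{\mathbb D^I}\mathbb D\qquad(I\subset J).$$

The generators of $\mathrm{SBim}_J$ go to admissible bimodules, hence so do all its objects. Thus $\Psi\Phi_J:\mathrm{SBim}_J\to\mathcal C$ is a monoidal functor sending the generators to the $\mathcal R_s$. On Grothendieck rings it induces the inclusion of the Hecke algebra of $W_J$ into $\mathcal H$. Theorem C(1) now shows that

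$$\mathbb D\otimes_{\mathbb D^J}\mathbb E\in\operatorname{add}\mathbb E,$$

and that $v^{-\ell_J}\Psi(\mathbb D\otimes_{\mathbb D^J}\mathbb D)$ is an object of $\mathcal C$ of class $b_J$.

Let $N=\operatorname{Hom}_{\mathbb D^J}(\mathbb D,\mathbb E)$. By (4.1) and §2.3,

$$N=\operatorname{Hom}_{R^J}(R,R^J)\otimes_{R^J}\mathbb E\cong v^{-2\ell_J}\,\mathbb D\otimes_{\mathbb D^J}\mathbb E,\tag{4.5}$$

compatibly with the action of $\operatorname{End}_{\mathbb D^J}(\mathbb E)$. Adjunction gives

$$A_J=\operatorname{Hom}_{\mathbb D}(\mathbb E,N)=v^{-2\ell_J}\Psi(\mathbb D\otimes_{\mathbb D^J}\mathbb D).$$

This proves (1) and projectivity on the left. The other adjunction, $A_J=\operatorname{Hom}_{\mathbb D}(\mathbb D\otimes_{\mathbb D^J}\mathbb E,\mathbb E)$, proves projectivity on the right.

For (3), formula (4.4) gives $A_J\otimes_AA_J\cong\operatorname{Hom}_{\mathbb D^J}(\mathbb E,N)$ as $A_J$-bimodules. Choose a homogeneous basis of $R$ over $R^J$. By (4.5), it identifies $N$ with $v^{-\ell_J}\pi_J\cdot\mathbb E$, compatibly with the actions of both $\mathbb D^J$ and $\operatorname{End}_{\mathbb D^J}(\mathbb E)$. This proves (3).

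For (4), note that $\operatorname{End}_{\mathbb D^I}({}^\omega\mathbb E)=\operatorname{End}_{\mathbb D^J}(\mathbb E)$. So $\operatorname{Hom}_{\mathbb D^I}(\mathbb E,{}^\omega\mathbb E)$ is an equivariant, $\mathcal O(\mathfrak g)$-central $(A_I,A_J)$-bimodule. By Lemma 4.2, ${}^\omega\mathbb E$ is a shift of $\kappa(\mathcal T_\omega\star\mathcal E)$, which lies in $\operatorname{add}\mathbb E$ by (2.4). By (4.4), a shift of this bimodule has the required restriction. ∎

## 5. Proof of Theorem 1(a)–(c)

### 5.1. Part (a)

Projectivity over $\mathcal O(\mathfrak g)$ follows from Proposition 4.3(2) and the same property of $A$. By Proposition 4.3(3), every $A_J$-module $N$ is a summand of $A_J\otimes_AN$. Induction from $A$ is exact and preserves projectives. Hence $\operatorname{gl.dim}A_J\le\operatorname{gl.dim}A<\infty$.

In particular, derived tensor product defines functors $\mathcal D_{IJ}\times\mathcal D_{JK}\to\mathcal D_{IK}$.

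### 5.2. The homotopy category

The functor $\operatorname{Ind}=A_I\otimes_A(-)\otimes_AA_J$ is exact on bimodules and is left adjoint to $\operatorname{Res}$. Proposition 4.3 gives

$$\operatorname{Res}\operatorname{Ind}(\mathcal C)\subset\mathcal C,\qquad\operatorname{Ind}\operatorname{Res}M\cong v^{-\ell_I-\ell_J}\pi_I\pi_J\cdot M.\tag{5.1}$$

Let $\mathcal C_{IJ}$ consist of the summands of the bimodules $\operatorname{Ind}\mathcal F$ with $\mathcal F\in\mathcal C$. Its morphism spaces are finite-dimensional, so it is Krull–Schmidt. For $\mathcal F,\mathcal G\in\mathcal C$ and $i\ne0$, Corollary 3.4(2) gives

$$\operatorname{Hom}(\operatorname{Ind}\mathcal F,\operatorname{Ind}\mathcal G[i])=\operatorname{Hom}(\mathcal F,\operatorname{Res}\operatorname{Ind}\mathcal G[i])=0.$$

Hence the natural functor $K^b(\mathcal C_{IJ})\to\mathcal D_{IJ}$ is fully faithful. Its essential image is closed under summands, because the bounded homotopy category of an idempotent complete additive category is idempotent complete [BS].

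By Lemma 3.1, this image contains $\operatorname{Ind}\operatorname{Res}M$ for every $M\in\mathcal D_{IJ}$. By (5.1), it contains $M$. Therefore

$$K^b(\mathcal C_{IJ})\simeq\mathcal D_{IJ}.$$

A nonzero finitely generated graded bimodule has a lowest degree, so it is not isomorphic to a nontrivial shift of itself. It follows that $K_0(\mathcal D_{IJ})$ is a free $\mathbb Z[v^{\pm1}]$-module. A basis is given by the indecomposables of $\mathcal C_{IJ}$, taken up to shift.

### 5.3. The map $\operatorname{ch}$ is multiplicative and injective

Let $M\in\mathcal D_{IJ}$ and $N\in\mathcal D_{JK}$. Proposition 4.3 gives

$$M\otimes^L_AN\cong M\otimes^L_{A_J}(A_J\otimes_AA_J)\otimes^L_{A_J}N\cong v^{-\ell_J}\pi_J\cdot(M\otimes^L_{A_J}N).$$

Therefore

$$\operatorname{ch}(M)\operatorname{ch}(N)=\pi_J\operatorname{ch}(M\otimes^L_{A_J}N).\tag{5.2}$$

The diagonal bimodule $A_J\in\mathcal D_{JJ}$ has $\operatorname{ch}A_J=b_J$. So (5.2) gives $b_I\operatorname{ch}M=\pi_I\operatorname{ch}M$ and $\operatorname{ch}(M)\,b_J=\pi_J\operatorname{ch}M$. Since $\mathcal H$ is torsion-free, the description of $b_I\mathcal H$ and $\mathcal Hb_J$ in §1.1 shows that $\operatorname{ch}M\in\mathcal H_{IJ}$. Formula (5.2) then says that $\operatorname{ch}$ takes tensor product to $*$.

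By (5.1), the kernel of $\operatorname{ch}$ is killed by $\pi_I\pi_J$. It is zero because $K_0(\mathcal D_{IJ})$ is free.

### 5.4. The map $\operatorname{ch}$ is surjective

The following argument is a version of Williamson's generation of the Schur algebroid [Wi]. Let $\mathcal H'_{IJ}\subset\mathcal H_{IJ}$ be the image of $\operatorname{ch}$. These submodules are closed under $*$, and they have two further properties.

* **(i)** For $I\subset J$, the element $b_J$ lies in both $\mathcal H'_{IJ}$ and $\mathcal H'_{JI}$. To see this, restrict the bimodule $A_J$ on one side and shift.
* **(ii)** For $\omega\in\Omega$ and $I=\omega J\omega^{-1}$, we have $H_\omega b_J=b_IH_\omega\in\mathcal H'_{IJ}$. This is Proposition 4.3(4).

By (i), $\mathcal H'_{I'J'}\subset\mathcal H'_{IJ}$ whenever $I\subset I'$ and $J\subset J'$.

**Claim.** *Let $x\in\widetilde W$ have left descent set $I$ and right descent set $J$. Then $\mathcal H'_{IJ}$ contains an element $h_x=H_x+(\text{terms of smaller length})$.*

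We argue by induction on $\ell(x)$. Descent sets are finitary, and $x$ is longest in $W_IxW_J$. Let $d$ be the shortest element of this double coset, and put $K=J\cap d^{-1}Id$. By the standard description of parabolic double cosets,

$$x=w_I\cdot d\cdot(w_Kw_J),$$

with lengths adding.

Suppose $K\ne J$. Then $x'=w_Id$ is shorter than $x$ and is longest in $W_IdW_K=W_Id$. By induction and the inclusions above, $h_{x'}\in\mathcal H'_{IK}$. Write $b_J=b_Kc$, where $c=H_{w_Kw_J}+(\text{shorter terms})$. Regarding $b_J$ as an element of $\mathcal H'_{KJ}$, we can take

$$h_x=h_{x'}*b_J=h_{x'}c.$$

The case $I\cap dJd^{-1}\ne I$ is symmetric.

In the remaining case, $I=dJd^{-1}$ and $x=w_Id$. A right descent of $d$ would be a right descent of $x$, hence would lie in $J$. This contradicts the minimality of $d$. So $d\in\Omega$, and (ii) provides $h_x=H_db_J$. The claim is proved.

Now let $I,J$ be arbitrary and let $0\ne h\in\mathcal H_{IJ}$. If $H_x$ is a term of maximal length in $h$, then the descent sets of $x$ contain $I$ and $J$. So $h_x\in\mathcal H'_{IJ}$. Subtracting a multiple of $h_x$ and repeating shows that $h\in\mathcal H'_{IJ}$. This completes the proof of (b).

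### 5.5. The canonical basis

The functors $\Phi_J$ are compatible with inclusions. By Theorem C(2), they assemble to a monoidal functor from the diagrammatic Hecke category to admissible $\mathbb D$-bimodules. Applying $\Psi$ and convolving with the $\mathcal T_\omega$, we get an object $\mathcal R_x\in\mathcal C$ of class $b_x$ for every $x\in\widetilde W$.

These objects are indecomposable by Corollary 3.4(3). Their classes form a basis, so by §5.2 they exhaust the indecomposables up to shift. Thus every object of $\mathcal C$ has class in $\sum_x\mathbb N[v^{\pm1}]b_x$.

Let $x$ be longest in $W_IxW_J$. Then

$$\operatorname{ch}\operatorname{Ind}\mathcal R_x=v^{-\ell_I}b_Ib_xb_J=v^{-\ell_I}\pi_I\pi_J\,b_x .$$

Let $M$ be an indecomposable summand of $\operatorname{Ind}\mathcal R_x$. Both $M$ and a complement restrict to objects of $\mathcal C$, so positivity gives $\operatorname{ch}M\in\mathbb N[v^{\pm1}]b_x$. By (b) and §5.2, $\operatorname{ch}M$ belongs to a basis of $\mathcal H_{IJ}$. Hence $\operatorname{ch}M=v^nb_x$ for some $n$.

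These $b_x$ already form a basis of $\mathcal H_{IJ}$, so there are no other indecomposables. This proves (c).

## 6. Comparison with varieties

### 6.1. Proof of Theorem 1(d)

Let $J\subset S$. We first show that

$$p_J^*p_{J*}\mathcal E\in\operatorname{add}\mathcal E.\tag{6.1}$$

The functor $p_J^*p_{J*}$ is convolution with $\mathcal O_\Sigma$, where $\Sigma=\tilde{\mathfrak g}\times_{\tilde{\mathfrak g}_J}\tilde{\mathfrak g}$. Choose a reduced word $w_J=s_1\cdots s_m$ and form the derived fibre product

$$\Sigma'=\tilde{\mathfrak g}\times_{\tilde{\mathfrak g}_{s_1}}\tilde{\mathfrak g}\times_{\tilde{\mathfrak g}_{s_2}}\cdots\times_{\tilde{\mathfrak g}_{s_m}}\tilde{\mathfrak g}.$$

Projection to the outer factors is a proper map $f:\Sigma'\to\Sigma$, and

$$f_*\mathcal O_{\Sigma'}=v^m\,\mathcal R_{s_1}\star\cdots\star\mathcal R_{s_m}.$$

By §2.1, both $\Sigma$ and $\Sigma'$ have dualizing complex $\mathcal O[\dim\mathfrak g]$, up to a grading shift. The unit and the trace therefore give homogeneous maps

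$$\mathcal O_\Sigma\to f_*\mathcal O_{\Sigma'}\to\mathcal O_\Sigma .$$

Two Borel subalgebras $\mathfrak b_0,\mathfrak b_m$ in relative position $w_J$ are joined by a unique gallery of type $(s_1,\dots,s_m)$. Over $O_{w_J}$, both $\Sigma$ and $\Sigma'$ are obtained by imposing on $x\in\mathfrak b_0$ the $m$ independent linear conditions that define $\mathfrak b_0\cap\mathfrak b_m$. So $f$ is an isomorphism over $O_{w_J}$.

The composite above is thus a homogeneous function on $\Sigma$ that is invertible on $Z^\circ_{w_J}$. That stratum contains $\mathbb G_m$-fixed points, so the function has degree zero. It therefore comes from the connected projective variety $\mathcal B\times_{G/P_J}\mathcal B$, and is a nonzero constant. Hence $\mathcal O_\Sigma$ is a summand of a Bott–Samelson object, and (2.4) gives (6.1).

Put $\mathcal E_J=p_{J*}\mathcal E$. We check that it is a tilting generator.

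* Its derived pullback under the surjection $p_J$ is a vector bundle by (6.1). So $\mathcal E_J$ is a vector bundle.
* The complex $R\operatorname{End}(\mathcal E_J)=R\operatorname{Hom}(p_J^*p_{J*}\mathcal E,\mathcal E)$ lies in degree zero by (6.1).
* If $R\operatorname{Hom}(\mathcal E_J,\mathcal F)=0$, then $p_J^!\mathcal F=0$ because $\mathcal E$ generates. So $p_J^*\mathcal F=0$. The trace makes $\mathcal O$ a summand of $p_{J*}\mathcal O$, and the projection formula gives $\mathcal F=0$.

The regular locus of $\tilde{\mathfrak g}_J$ is $\mathfrak g_{\rm reg}\times_{\mathfrak t/W}\mathfrak t/W_J$. The proof of Lemma 4.1 applies to the map $a_J:G\times\mathfrak t/W_J\to\tilde{\mathfrak g}_J$, whose ring of relative differential operators is $\mathbb D^J$. By base change, $\Gamma(a_J^*\mathcal E_J)=\mathbb E$. Hence $\operatorname{End}(\mathcal E_J)^{\rm op}=A_J$.

The equivalences in (d) now follow as in (2.3), using the tilting generator $\mathcal E_I\boxtimes\mathcal E_J^\vee$. ∎

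### 6.2. Non-special vertices

The algebra $A_J$ is a coherent sheaf of algebras on $\mathfrak g_J=\mathfrak g\times_{\mathfrak t/W}\mathfrak t/W_J$. For $J\subset S$, it is derived equivalent to the small resolution $\tilde{\mathfrak g}_J\to\mathfrak g_J$. In general no such resolution exists.

**Proposition 6.1.** *Let $G$ be simple, and let $J$ be a maximal finitary subset such that $W_J\to W$ is not onto. Then $\mathfrak g_J$ has no small resolution.*

*Proof.* The variety $\mathfrak g_J$ is a complete intersection in $\mathfrak g\times\mathfrak t/W_J$. It is finite over $\mathfrak g$ and is nonsingular above $\mathfrak g_{\rm reg}$. So it is normal.

At the origin, the differential of $\mathfrak g\to\mathfrak t/W$ vanishes and $\mathfrak t/W_J\to\mathfrak t/W$ is ramified. So $\mathfrak g_J$ is singular.

A Weil divisor on $\mathfrak g_J$ gives a line bundle on $\tilde{\mathfrak g}_{\rm reg}/W_J$. Its pullback defines an element of $\operatorname{Pic}(\tilde{\mathfrak g}_{\rm reg})\otimes\mathbb Q=X\otimes\mathbb Q$ that is invariant under the linear action of $W_J$. This element is zero because $J$ is maximal. Taking norms shows that the divisor class is torsion.

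Thus $\mathfrak g_J$ is singular and $\mathbb Q$-factorial. By purity of the exceptional locus, every resolution of it contracts a divisor. ∎

## 7. Arbitrary reductive groups

Let $G$ be any connected reductive group. Write $G=G'/F$, where $G'$ is the product of a simply connected group and a torus, and $F$ is finite and central.

Decompose the bundle of Theorem B for $G'$ as $\bigoplus_\chi\mathcal E_\chi$, according to the characters of $F$. Replace $\mathcal E_\chi$ by $\mathcal E_\chi\otimes V_\chi$, where $V_\chi\neq0$ is a $G'$-module on which $F$ acts by $\chi^{-1}$. This does not change $\operatorname{add}\mathcal E$, so Theorem B still holds, and now $F$ acts trivially on $\mathcal E$.

Define $A_J$ by (4.2), using $G'$. The group $F$ acts trivially on every $\mathcal R_s$. By the proof of Proposition 4.3, the $A$-bimodule $A_J$ is a summand of a sum of shifts of products of the $\mathcal R_s$. So $F$ acts trivially on $A_J$, which is therefore $\breve G$-equivariant.

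The categories $\mathcal D_{IJ}$ and $\mathcal C_{IJ}$ for $G'$ decompose according to the characters of $F$. The summands for the trivial character consist of the $\breve G$-equivariant objects.

The group $F$ acts on $\mathcal T_{wt_\lambda}$ by $\lambda|_F$. So $\operatorname{ch}$ is homogeneous when $H_{wt_\lambda}$ is given degree $\lambda|_F$. The degree-zero part of the Hecke algebra of $G'$ is the Hecke algebra of $G$, and the same holds for the $\mathcal H_{IJ}$ and their canonical bases. Taking degree-zero parts proves Theorem 1 for $G$. ∎

## References

[Be] R. Bezrukavnikov, *On two geometric realizations of an affine Hecke algebra*, Publ. Math. IHÉS 123 (2016).

[BL] R. Bezrukavnikov, I. Losev, *Dimensions of modular irreducible representations of semisimple Lie algebras*, J. Amer. Math. Soc. 36 (2023).

[BM] R. Bezrukavnikov, I. Mirković, *Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution*, Ann. of Math. 178 (2013).

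[BR] R. Bezrukavnikov, S. Riche, *Affine braid group actions on derived categories of Springer resolutions*, Ann. Sci. Éc. Norm. Supér. 45 (2012).

[BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).

[CD] H. Chen, G. Dhillon, *A Langlands dual realization of coherent sheaves on the nilpotent cone*, arXiv:2310.10539.

[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[DK] I. Dumanski, V. Krylov, *Noncommutative resolutions of affine Schubert varieties in type A and canonical bases*, arXiv:2606.15981.

[Do] C. Dodd, *Equivariant coherent sheaves, Soergel bimodules, and categorification of affine Hecke algebras*, arXiv:1108.4028.

[EW] B. Elias, G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016).

[F+] Z. Fan, C.-J. Lai, Y. Li, L. Luo, W. Wang, *Affine Hecke algebras and quantum symmetric pairs*, Mem. Amer. Math. Soc. 281 (2023).

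[GV] V. Ginzburg, E. Vasserot, *Langlands reciprocity for affine quantum groups of type $A_n$*, IMRN (1993).

[KL] D. Kazhdan, G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987).

[Lo] I. Losev, *On modular Soergel bimodules, Harish-Chandra bimodules, and category O*, arXiv:2302.05782.

[LXY1] L. Luo, Z. Xu, Y. Yang, *Geometric construction of Schur algebras*, arXiv:2411.18273.

[LXY2] L. Luo, Z. Xu, Y. Yang, *K-theoretic construction of affine quantum Schur algebras and iquantum groups with unequal parameters*, arXiv:2606.15722.

[MaR] C. Mautner, S. Riche, *Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirković–Vilonen conjecture*, J. Eur. Math. Soc. 20 (2018).

[MiR] I. Mirković, S. Riche, *Iwahori–Matsumoto involution and linear Koszul duality*, IMRN (2015).

[Ri] S. Riche, *Geometric braid group action on derived categories of coherent sheaves*, Represent. Theory 12 (2008).

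[RW] S. Riche, G. Williamson, *Tilting modules and the $p$-canonical basis*, Astérisque 397 (2018).

[So] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).

[Ta] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).

[Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).

[Vu] T. Vu, *Quantum Harish-Chandra bimodules at roots of unity and affine Hecke category*, arXiv:2606.26331.

[Wi] G. Williamson, *Singular Soergel bimodules*, IMRN (2011).
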